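\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ADV}{\mathrm{Adv}}
\newcommand{\ADVpm}{\mathrm{Adv}^{\pm}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ket}[1]{|#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum algorithm for evaluating\\ unbalanced threshold formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum algorithm is given for evaluating read-once formulas built from threshold and parity gates of unbounded fan-in, together with any finite set of further boolean gates. No condition is placed on depth or balance. The query complexity is optimal up to a constant factor. After polynomial-time preprocessing, and with quantum random-access gates, the running time is optimal up to a poly-logarithmic factor. Reichardt's algorithm with these bounds requires bounded fan-in and an almost-balanced formula.

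The main ingredient is an explicit, exactly optimal span program for every threshold gate with arbitrary input costs. It is a path tree whose weights solve a system of Bethe equations. It also shows that the general and nonnegative-weight adversary bounds agree on all read-once threshold formulas, and can be computed there in polynomial time.
\end{abstract}

\section{Introduction}

A read-once \emph{formula} $\varphi$ of size $n$ is a rooted tree with a different input bit at each of its $n$ leaves and a boolean gate at each internal vertex. The tree and the gates are known in advance, while the bits are available only through queries. We want to compute the value at the root with few queries, and with little work between the queries.

The optimal number of quantum queries is $\Theta(\ADVpm(\varphi))$, where $\ADVpm$ is the general adversary bound~\cite{HLS07,Rei11}. That characterization does not bound the running time. Reichardt~\cite[Theorem~1.9]{Rei09b} obtains optimal query complexity together with nearly optimal time, under two hypotheses. First, the gates come from a fixed finite set; the overhead is exponential in the largest fan-in. Second, the formula is \emph{almost balanced}, meaning that sibling subformulas have adversary bounds within a constant factor of each other.

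In this article we drop the second hypothesis and admit all \emph{threshold gates} $T^k_m$, where $T^k_m(z)=1$ when at least $m$ of the $k$ bits of $z$ are $1$. These include AND, OR and majority gates of every fan-in. Table~\ref{tab} compares the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|l|}
\hline
Gates & Shape & Queries & Time & \\
\hline
any & any & $O(\ADVpm)$ & not bounded & \cite{Rei11}\\
AND, OR & any & $O(\sqrt n\log n)$ & $\tilde O(\sqrt n)$ & \cite{Rei09c}\\
$\cS$ & almost balanced & $O(\ADVpm)$ & $\tilde O(\ADVpm)$ & \cite{Rei09b}\\
$\cS$, threshold, parity & weighted depth $D$ & $O(\ADVpm)$ & $\tilde O(D\,\ADVpm)$ & Thm.~\ref{t:main}(b)\\
$\cS$, threshold, parity & any & $O(\ADVpm)$ & $\tilde O(\ADVpm)$ & Thm.~\ref{t:main}(a)\\
\hline
\end{tabular}
\caption{Some quantum formula-evaluation algorithms. The gate set $\cS$ is finite, and $\tilde O$ hides powers of $\log n$. All time bounds assume coherent access to a preprocessed classical string. The last also uses random access to quantum memory.}\label{tab}
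\end{table}

Section~\ref{s:history} reviews earlier work, and Sections~\ref{s:result1} and~\ref{s:result2} state our two theorems. Section~\ref{s:span} sets up the span programs we use. The theorem on single gates is proved in Section~\ref{s:threshold} and the theorem on formulas in Section~\ref{s:formulas}. An appendix describes the preprocessing.

\subsection{History of the problem for threshold formulas}\label{s:history}

Classically, Saks and Wigderson~\cite{SW86} showed that the complete binary AND-OR formula has randomized query complexity $\Theta(n^{0.753\ldots})$. Heiman, Newman and Wigderson~\cite{HNW93} gave depth-dependent lower bounds for threshold formulas. A recent preprint of Ben Daniel~\cite{Ben26} extends the Saks--Wigderson lower bound to all read-once threshold formulas.

In the quantum model, every AND-OR formula has adversary bound $\sqrt n$~\cite{BS04}, and fast algorithms were developed in~\cite{FGG08,ACRSZ10,Rei09c}. Reichardt and \v Spalek~\cite{RS12} used span programs to handle further gates, and this led to the theorem of~\cite{Rei09b} quoted above. Later frameworks for time-efficient composition include transducers~\cite{BJY24}, subspace graphs~\cite{JP24} and graph composition~\cite{Cor25}. These take the constructions for the individual gates as given.

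For a large threshold gate, that construction is the difficulty. The gate must be solved with \emph{costs} $s_1,\dots,s_k$ equal to the complexities of its subformulas. It must also be solved almost exactly, since losses multiply from level to level. At fan-in $k=\log^2 n$, losing a constant per level costs a factor $2^{\Theta(\log n/\log\log n)}$, whereas solving each gate's semi-definite program directly costs $2^{\Theta(k)}$.

For equal costs, optimal span programs are known, with value $\sqrt{m(k-m+1)}$; see~\cite[App.~A]{Rei09a} and~\cite{Bel14,Cor25}. For unequal costs, the exact solutions we know of cover AND, OR and gates with very few inputs, such as three-bit majority with costs $(1,1,\beta)$~\cite{RS12}.

\subsection{Quantum algorithm for formulas of any shape}\label{s:result1}

Time counts input queries, elementary gates and coherent lookups in a preprocessed classical string. This is the model of~\cite{Rei09b}. A \emph{quantum random-access gate} (QRAG), as used in~\cite{Amb07,BJY24}, additionally swaps a qubit with the entry of a quantum array selected by an address register.

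Give $T^k_m$ the weight $\min\{m,k-m+1\}$, a $k$-bit parity gate the weight $\lceil\log_2k\rceil$, and any other gate the weight $1$. The \emph{weighted depth} of a formula is the largest total weight along a path from the root to a leaf.

\begin{theorem}\label{t:main}
Fix a finite gate set $\cS$. Let $\varphi$ be any read-once formula of size $n$ whose gates are threshold gates, parity gates or members of $\cS$. After $n^{O(1)}$-time classical preprocessing that does not see the input, $\varphi$ can be evaluated with error at most $1/3$ using $O(\ADVpm(\varphi))$ quantum queries and
\begin{enumerate}
\item[(a)] time $\ADVpm(\varphi)(\log n)^{O(1)}$, with QRAGs; or
\item[(b)] time $D\,\ADVpm(\varphi)(\log n)^{O(1)}$ and $D(\log n)^{O(1)}$ qubits, without QRAGs, where $D$ is the weighted depth of $\varphi$.
\end{enumerate}
The hidden constants depend only on $\cS$.
\end{theorem}

Part~(b) stays in the model of~\cite{Rei09b} and contains its main theorem. Indeed, once irrelevant inputs and one-bit gates are removed, an almost-balanced formula over $\cS$ has depth $O(\log\ADVpm(\varphi))$~\cite[Lemma~3.2]{Rei09b}, and hence size $\ADVpm(\varphi)^{O(1)}$. Part~(b) is also nearly time optimal for all threshold formulas of poly-logarithmic depth and fan-in, however unbalanced. Part~(a) uses the stronger memory model and restricts neither depth nor fan-in.

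The proof composes one span program per gate. In a deep formula, the witnesses then carry too much weight on internal coordinates. We show that at every gate this excess lies on a single short path, which leads to one copy of the largest subformula. These paths can be merged and eliminated. The weight that remains is $O(\ADVpm(\varphi)\log n)$.

\subsection{Adversary bound of a threshold gate with costs}\label{s:result2}

By De Morgan's laws, $T^k_m$ and $T^k_{k-m+1}$ have the same adversary bounds. It therefore suffices to consider $m\le(k+1)/2$.

\begin{theorem}\label{t:adv}
Let $k\ge2$, $1\le m\le(k+1)/2$ and $s\in(0,\infty)^k$. There are unique numbers $0=t_0<t_1<\dots<t_{m-1}$ such that
\begin{equation}\label{e:bethe}
\sum_{j=1}^k\frac{s_j^2}{1+t_as_j^2}=\sum_{\substack{0\le b<m\\ b\ne a}}\frac{2}{t_a-t_b}
\qquad(a=1,\dots,m-1).
\end{equation}
The nonnegative-weight and general adversary bounds with costs $s$ satisfy
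\begin{equation}\label{e:Lambda}
\ADV_s(T^k_m)=\ADVpm_s(T^k_m)=\Lambda,\qquad\text{where}\quad
\Lambda^2=\sum_{j=1}^ks_j^2+\sum_{a=1}^{m-1}\frac2{t_a}.
\end{equation}
\end{theorem}

For $m=1$ this is the familiar value for OR. For $T^3_2$ with costs $(1,1,\beta)$, Eq.~\eqref{e:bethe} reads $\beta^2t_1(t_1-1)=2$. This gives $\Lambda=\frac12(\beta+\sqrt{\beta^2+8})$, in agreement with~\cite{RS12}.

\begin{corollary}\label{t:cor}
Every read-once formula $\varphi$ over threshold gates and negations has $\ADV(\varphi)=\ADVpm(\varphi)$. This number can be computed to within a factor $1+\epsilon$ in time polynomial in $n$ and $\log(1/\epsilon)$. In particular, the quantum query complexity of $\varphi$ can be found, up to a universal constant factor, in polynomial time.
\end{corollary}

The eigenvalue problem behind the lower bound in Theorem~\ref{t:adv} is a pairing model from physics, whose Bethe-ansatz solution is known~\cite{PDO98,BJP07}. Real Bethe roots at strong pairing are reported in~\cite{DILSZ10}, and our existence proof follows Stieltjes's electrostatic argument~\cite{Sti85}. Our contribution is the matching span program. The entries of the eigenvector are permanents of a positive matrix. We use this to turn Godsil's path tree~\cite{God81} into a span program, whose witness size is evaluated by an identity of Heilmann and Lieb~\cite{HL72}.

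\section{Span programs}\label{s:span}

\subsection{Definitions}

Write $[k]=\{1,\dots,k\}$. Let $g:\{0,1\}^k\to\{0,1\}$ and $s\in(0,\infty)^k$. Consider real symmetric matrices $\Gamma$ with $\Gamma_{xy}=0$ whenever $g(x)=g(y)$. The bound $\ADVpm_s(g)$ is the largest $\norm\Gamma$ subject to $\norm{\Gamma\circ\Delta_j}\le s_j$ for all $j$, where $\Delta_j$ is the indicator matrix of $x_j\ne y_j$ and $\circ$ is the entry-wise product. Requiring nonnegative entries defines $\ADV_s(g)$. An omitted subscript means unit costs.

Both bounds are monotone and homogeneous in $s$. They are at most $\sum_js_j$, and at least $s_j$ if $g$ depends on bit $j$. We use two published facts.

\begin{theorem}[\cite{HLS05,HLS07,Rei09a}]\label{t:facts}
\emph{(i)} $\ADVpm_s(g)$ is the minimum of $\max_z\sum_js_j\norm{u_{z,j}}^2$ over real vectors $u_{z,j}$ satisfying
\begin{equation}\label{e:dual}
\sum_{j:\,x_j\ne y_j}\langle u_{x,j},u_{y,j}\rangle=1\qquad\text{whenever $g(x)=0$ and $g(y)=1$.}
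\end{equation}
\emph{(ii)} For boolean functions $g_1,\dots,g_k$ on disjoint variables, $\ADVpm(g(g_1,\dots,g_k))=\ADVpm_s(g)$ with $s_j=\ADVpm(g_j)$. The same holds for $\ADV$.
\end{theorem}

We present span programs through local linear constraints. This is essentially the tree-shaped case of the subspace graphs of~\cite{JP24}.

\begin{definition}
A \emph{cell} has an output wire $o$, a finite set $I$ of input wires, and a subspace $K\subseteq\R^{\{o\}\cup I}$ of \emph{flows}. Its \emph{potentials} form the space
\[
K^*=\Big\{p:\ p_of_o=\sum_{i\in I}p_if_i\ \text{ for all }f\in K\Big\}.
\]
A \emph{network} is a finite rooted tree of cells, in which the output of each cell but the top one is an input of its parent. The top output is the \emph{root wire} $r$. An input wire with no cell below it is a \emph{terminal}, and is labeled by a literal.

A \emph{positive witness} for an input is a vector $f$ on the wires that has $f_r=1$, is a flow at every cell, and vanishes on the false terminals. A \emph{negative witness} is a vector $p$ that has $p_r=1$, is a potential at every cell, and vanishes on the true terminals. The network \emph{computes} $g$ if every input in $g^{-1}(1)$ has a positive witness and every other input has a negative witness.
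\end{definition}

The \emph{energy} of a witness on a set of wires is the sum of its squared entries there. Energy on the terminals corresponds to witness size, and total energy plays the role of the full witness size of~\cite{Rei09b}.

Let $f$ and $p$ be a positive and a negative witness, for any two inputs. Summing the equation that defines $K^*$ over all cells gives
\begin{equation}\label{e:pairing}
\sum_{\text{terminals }e}p_ef_e=1.
\end{equation}
In particular, no input has witnesses of both kinds. Replacing every $K$ by $K^*$ and negating every literal gives the \emph{dual} network. It computes $\neg g$, with the same witnesses in exchanged roles.

We need the following cells, where the $\beta_i$ are positive weights.
\begin{center}
\begin{tabular}{lll}
cell & flows & potentials\\ \hline
OR & $f_o=\sum_i\beta_if_i$ & $p_i=\beta_ip_o$ for all $i$\\
AND & $f_i=\beta_if_o$ for all $i$ & $p_o=\sum_i\beta_ip_i$\\
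false (OR with no inputs) & $f_o=0$ & any\\
true (AND with no inputs) & any & $p_o=0$
\end{tabular}
\end{center}

\subsection{Quantum algorithm to evaluate a network}

The depth of a wire is the number of cells above it, and the depth of a cell is that of its output. Cells whose depths have the same parity share no wires. For $b\in\{0,1\}$, let $R_b$ reflect about the flow space of every cell of depth $b$ modulo $2$, and fix all remaining wires.

The next lemma is an instance of the transducer construction of Belovs, Jeffery and Yolcu~\cite{BJY24}. It charges queries only for the energy on the terminals.

\begin{lemma}\label{t:alg}
Let a network compute $g$, with all terminals at odd depth. Suppose each input has a witness with terminal energy at most $W$ and total energy at most $W'$, where $1\le W\le W'$. Then $g$ can be evaluated with error at most $1/50$ using $O(W)$ queries and $O(W')$ of the following operations: a controlled $R_0$ or $R_1$; testing whether a wire is the root or a terminal, and reading its literal; and arithmetic on a counter of size $O(W')$.
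\end{lemma}

\begin{proof}
Let $O_x$ negate the terminals that are false on $x$. If $g(x)=1$, let $w$ be the positive witness. It is fixed by $R_0$, $R_1$ and $O_x$.

If $g(x)=0$, let $w_e=(-1)^{\mathrm{depth}(e)}p_e$, which at every cell is orthogonal to the flow space. Every wire belongs to an even cell, and every wire except the root and the terminals belongs to an odd cell. Thus $R_1R_0$ negates $w$ on the root and the terminals, and preserves it elsewhere.

Split $w$ into its root, terminal and internal parts. In both cases
\begin{equation}\label{e:transduce}
R_1R_0\big(\ket r+w_{\rm term}+w_{\rm int}\big)=\pm\ket r+O_xw_{\rm term}+w_{\rm int},
\end{equation}
with the plus sign exactly when $g(x)=1$.

Set $N_1=\lceil100W\rceil$, $L=\lceil100W'/N_1\rceil$ and $N=LN_1$. Adjoin a counter $c\in\{0,\dots,N-1\}$. A \emph{step} applies $R_1R_0$ if $c=0$. It then increments $c$ modulo $N$ on the root wire, cyclically increments the values $c<L$ on terminals, and leaves $c$ alone on other wires. A \emph{round} is $L$ steps followed by $O_x$. Let $U$ consist of $N_1$ rounds, and put
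\[
\xi=\frac1{\sqrt N}\sum_{c<N}\ket r\otimes\ket c,\qquad
\eta=\frac1{\sqrt N}\Big(\sum_{c<L}w_{\rm term}\otimes\ket c+w_{\rm int}\otimes\ket0\Big).
\]
Run $U$ on $\xi+\eta$. Each copy of $\ket r$ meets $R_1R_0$ once in the whole run. Each copy of $w_{\rm term}$ meets it once per round, and is then restored by $O_x$. So Eq.~\eqref{e:transduce} applies at every step, and $U(\xi+\eta)=\pm\xi+\eta$. A Hadamard test of $U$ on $\xi$ therefore errs with probability
\[
\tfrac14\norm{U\xi\mp\xi}^2\le\norm\eta^2\le W/N_1+W'/N\le1/50.\qedhere
\]
\end{proof}

\subsection{Merging a path of cells}

For $K\subseteq\R^\ell$ and $J\subseteq[\ell]$, let $K|_J$ be the projection of $K$ onto $\R^J$. Say that $K$ has \emph{width} at most $c$ if $\dim K|_J-\dim(K\cap\R^J)\le c$ for every interval $J$. A subspace of small width has a hierarchical basis, of the kind used for multiwavelets~\cite{ABCR93}. Cornelissen~\cite{Cor25} uses a related recursion for circulation spaces of graphs.

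\begin{lemma}\label{t:width}
If $K\subseteq\R^\ell$ has width $c=O(1)$, then the reflection about $K$ can be applied to precision $\epsilon$ using $(\log(\ell/\epsilon))^{O(1)}$ gates and lookups in a table of size $\ell(\log(\ell/\epsilon))^{O(1)}$.
\end{lemma}

\begin{proof}
Pad $\ell$ to a power of two. For a dyadic interval $J$, let $A_J=K\cap\R^J$ and $B_J=K^\perp\cap\R^J$. Let $C_J$ be the orthogonal complement of $A_J\oplus B_J$ in $\R^J$. Since $B_J$ is the orthogonal complement of $K|_J$ in $\R^J$, we have $\dim C_J\le c$.

If $J$ has halves $J_1$ and $J_2$, write orthogonally $A_J=A_{J_1}\oplus A_{J_2}\oplus A'_J$ and $B_J=B_{J_1}\oplus B_{J_2}\oplus B'_J$. Then
\[
C_{J_1}\oplus C_{J_2}=A'_J\oplus B'_J\oplus C_J .
\]
Start from the standard basis, each vector of which spans $A_J$, $B_J$ or $C_J$ for a singleton $J$. Moving up one level at a time, change the orthonormal basis of each left-hand side above to one adapted to the right-hand side. At the top $C_{[\ell]}=0$, so every final basis vector lies in $K$ or in $K^\perp$. In that basis the reflection is a sign, which we look up.

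There are $\log_2\ell$ levels, each made of disjoint orthogonal blocks of size at most $2c$. To apply a level, use a table and its inverse to convert an index into a block number and a position in the block. Apply the block as $O(c^2)$ two-level operations with tabulated parameters, and convert back.
\end{proof}

Now take a downward path of cells in a network, and let $\mathcal F$ be the space of vectors on their wires that are flows at each of them. To \emph{merge} the path, replace it by one cell. The new cell has all of these wires except those joining consecutive cells of the path, and its flows are the restrictions of the vectors in $\mathcal F$.

\begin{lemma}\label{t:merge}
Witnesses restrict to witnesses of the merged network. If every cell on the path is an AND cell, an OR cell or has at most $c$ wires, where $c\ge3$, then the merged cell has width at most $2c$ when its wires are listed cell by cell.
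\end{lemma}

\begin{proof}
Flows restrict to flows by definition. Potentials restrict to potentials because the joining wires cancel when the equations defining $K^*$ are summed along the path.

Let $J$ be an interval, and call the cells containing its first and last wires the end cells. At each end cell, impose at most $c$ linear conditions on $f\in\mathcal F$, as follows. If the cell has at most $c$ wires, require them all to vanish. If it is an AND cell, require the output to vanish, so that again all wires vanish. If it is an OR cell, require the vanishing of the output, of the input that continues the path, and of $\sum\beta_if_i$ over its inputs in $J$.

Given such an $f$, keep its entries on $J$ and on the cells strictly between the end cells, and set all others to zero. The result is still a flow at every cell. Hence $f|_J\in K\cap\R^J$, where $K$ is the merged flow space. The surjection $\mathcal F\to K|_J$ thus maps a subspace of codimension at most $2c$ into $K\cap\R^J$.
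\end{proof}

Taking a path of one cell shows that AND and OR cells of any fan-in have bounded width.

\section{Optimal span programs for threshold gates}\label{s:threshold}

In this section we prove Theorem~\ref{t:adv}. Multiplying $s$ by $\gamma$ divides a solution of Eq.~\eqref{e:bethe} by $\gamma^2$ and multiplies $\Lambda$ by $\gamma$. We may therefore assume that every $s_j\ge1$. Three lemmas precede the construction.

\begin{lemma}\label{t:roots}
Eq.~\eqref{e:bethe} has exactly one solution with $0=t_0<t_1<\dots<t_{m-1}$.
\end{lemma}

\begin{proof}
Write $t_a=e^{\tau_a}$ for $a\ge1$. The solutions are the critical points, in the open convex set $\tau_1<\dots<\tau_{m-1}$, of
\begin{align*}
F(\tau)&=\sum_{a\ge1}\sum_j\ln(1+t_as_j^2)-2\sum_{0\le b<a}\ln(t_a-t_b)\\
&=\sum_{a\ge1}\Big(\sum_j\ln(1+e^{\tau_a}s_j^2)-2a\tau_a\Big)-2\sum_{1\le b<a}\ln(1-e^{\tau_b-\tau_a}).
\end{align*}
The second expression shows that $F$ is strictly convex. Since $\ln(1+e^\tau s_j^2)\ge\max\{\tau,0\}$ and $2\le2a\le k-1$,
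\begin{equation}\label{e:coercive}
F(\tau)\ge\sum_{a\ge1}|\tau_a|-2\sum_{1\le b<a}\ln(1-e^{\tau_b-\tau_a}).
\end{equation}
So the sublevel sets of $F$ are compact. Hence $F$ has a minimizer, which is its only critical point.
\end{proof}

Given $t_0=0$ and any positive $t_1,\dots,t_{m-1}$, form the complete bipartite graph between \emph{rows} $a\in\{0,\dots,m-1\}$ and \emph{columns} $j\in[k]$, with edge weights
\begin{equation}\label{e:M}
M_{aj}=\frac{1+t_a}{1+t_as_j^2}.\qquad\text{Then}\qquad M_{0j}=1,\quad s_j^{-2}\le M_{aj}\le1.
\end{equation}
Rows and columns are distinct vertices; the letters $a,b$ denote rows and $j,h$ columns. The weight of a matching or a path is the product of its edge weights, and we write $\omega(\pi)$ for the weight of a path $\pi$. For a vertex set $G$, let $Z(G)$ be the total weight of its perfect matchings, with $Z(\emptyset)=1$. This is a permanent, and can be \emph{expanded at} any $u\in G$:
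\[
Z(G)=\sum_{u'}M_{uu'}\,Z(G-u-u'),
\]
where $u'$ runs over the neighbors of $u$ in $G$, and $M_{uu'}$ is the weight of the edge between them.

From now on, $X$ denotes a set of $m-1$ columns and $Y$ a set of $m$ columns. Let $G_X$ and $G_Y$ consist of these columns and all the rows. Put
\[
Q_X=Z(G_X-0),\qquad P_Y=Z(G_Y).
\]
Expanding at row $0$ gives
\begin{equation}\label{e:up}
\sum_{j\in Y}Q_{Y-j}=P_Y.
\end{equation}

\begin{lemma}[cf.~\cite{PDO98,BJP07}]\label{t:eigen}
If $t$ solves Eq.~\eqref{e:bethe}, then $\sum_{j\notin X}s_j^2P_{X+j}=\Lambda^2Q_X$ for every $X$.
\end{lemma}

\begin{proof}
Rescaling rows $1,\dots,m-1$ multiplies both sides by the same factor. So in this proof use the weights $M'_{aj}=1/(1+t_as_j^2)$, which satisfy
\[
s_j^2M'_{aj}M'_{bj}=\frac{M'_{bj}-M'_{aj}}{t_a-t_b}\qquad(a\ne b).
\]
Let $Z_a=Z(G_X-a)$. For $j\notin X$ we have $P_{X+j}=\sum_aM'_{aj}Z_a$. For the same expression summed over $j\in X$, expand $Z_a$ at $j$ to get
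\begin{align*}
\sum_{j\in X}s_j^2\sum_aM'_{aj}Z_a
&=\sum_a\sum_{b\ne a}\sum_{j\in X}\frac{M'_{bj}-M'_{aj}}{t_a-t_b}\,Z(G_X-a-b-j)\\
&=\sum_a\sum_{b\ne a}\frac{Z_a-Z_b}{t_a-t_b}
=\sum_aZ_a\sum_{b\ne a}\frac2{t_a-t_b}.
\end{align*}
The second equality uses the expansions of $Z_a$ at $b$ and of $Z_b$ at $a$. Subtracting from the sum over all $j\in[k]$,
\[
\sum_{j\notin X}s_j^2P_{X+j}=\sum_aZ_a\Big(\sum_{j=1}^k\frac{s_j^2}{1+t_as_j^2}-\sum_{b\ne a}\frac2{t_a-t_b}\Big).
\]
The terms with $a\ge1$ vanish by Eq.~\eqref{e:bethe}, and the term with $a=0$ is $\Lambda^2Q_X$.
\end{proof}

\begin{lemma}[\cite{HL72}]\label{t:paths}
For $u,v\in G$, with $\pi$ running over the simple paths in $G$ from $u$ to $v$,
\[
\sum_\pi\omega(\pi)Z(G-\pi)^2=
\begin{cases}
Z(G-u)\,Z(G-v)&\text{if $u$ and $v$ are on the same side,}\\
Z(G)\,Z(G-u-v)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The case $u=v$ is trivial. Otherwise, group the paths by their second vertex $u'$ and apply induction in $G-u$. In the first case this gives $\sum_{u'}M_{uu'}Z(G-u)Z(G-u-u'-v)$. In the second it gives $\sum_{u'}M_{uu'}Z(G-u-u')Z(G-u-v)$. Each sum is an expansion at $u$.
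\end{proof}

To allow for rounding, we define the network for approximate parameters as well. Call $(t,\lambda)$, with $\lambda>0$, \emph{admissible} if
\begin{equation}\label{e:admissible}
\sum_{j\notin X}s_j^2P_{X+j}\le\lambda^2Q_X\ \text{ for all $X$,}\qquad\text{and}\qquad
\sum_js_j^2+\sum_{a\ge1}\frac2{t_a}\le\lambda^2.
\end{equation}
By Lemma~\ref{t:eigen}, the solution of Eq.~\eqref{e:bethe} is admissible with $\lambda=\Lambda$.

\begin{definition}\label{t:network}
The non-terminal wires of the network $\cN(t,\lambda)$ are named by walks that start at row $0$. Write $\pi u$ for the walk $\pi$ extended by the vertex $u$. The root wire is the trivial walk, and the cell below a wire $\pi$ is as follows.
\begin{itemize}
\item If $\pi$ is trivial: an OR cell with inputs $\pi j$ for $j\in[k]$, each of weight $\lambda^{-1/2}$.
\item If $\pi$ is a simple path ending at a row $a\ne0$: an OR cell with inputs $\pi j$ for $j\in[k]$, of weights $\sqrt{M_{aj}/k}$.
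\item If $\pi$ is a simple path ending at a column $j$: an AND cell with one terminal, labeled $z_j$, of weight $s_j^{-1/2}$, and with inputs $\pi b$ for $1\le b<m$, of weights $\sqrt{M_{bj}/k}$.
\item If the last vertex of $\pi$ occurs earlier in $\pi$: a false cell if that vertex is a column, and a true cell if it is a row.
\end{itemize}
A wire named by a nontrivial walk is a \emph{row wire} or a \emph{column wire}, according to its last vertex.
\end{definition}

For a given witness, let $e_j$ denote its energy on the terminals labeled by literals of $z_j$.

\begin{lemma}\label{t:witness}
If $(t,\lambda)$ is admissible, then $\cN(t,\lambda)$ computes $T^k_m$, and every input has a witness with $\sum_js_je_j\le\lambda$.
\end{lemma}

\begin{proof}
Suppose $T^k_m(z)=1$, and let $Y$ be a set of $m$ positions where $z$ is $1$. Set $f_r=1$. For each simple path $\pi$ in $G_Y$ from row $0$ to a column, set
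\begin{equation}\label{e:f}
f_\pi=\sqrt{\lambda\,\omega(\pi)}\;Z(G_Y-\pi)/P_Y,
\end{equation}
and give the inputs of the AND cell below $\pi$ the values that this cell requires. Set all other entries to zero. Then $f$ vanishes on false cells and false terminals. It is a flow at the top cell by Eq.~\eqref{e:up}. At the OR cell below $\pi b$, for $b\notin\pi$, expansion at $b$ gives
\[
\sum_{j}\sqrt{\frac{M_{bj}}k}\,f_{\pi bj}
=\sqrt{\frac{\lambda\,\omega(\pi b)}k}\sum_{j\in Y-\pi}\frac{M_{bj}Z(G_Y-\pi-b-j)}{P_Y}
=\sqrt{\frac{\lambda\,\omega(\pi b)}k}\,\frac{Z(G_Y-\pi)}{P_Y}=f_{\pi b}.
\]
So $f$ is a positive witness. By Lemma~\ref{t:paths},
\begin{equation}\label{e:eplus}
s_je_j=\sum_{\pi\text{ ending at }j}f_\pi^2=\lambda\,Q_{Y-j}/P_Y\qquad(j\in Y),
\end{equation}
and $e_j=0$ for $j\notin Y$. These terms sum to $\lambda$.

Suppose instead $T^k_m(z)=0$, and let $X$ be a set of $m-1$ positions that includes all those where $z$ is $1$. For each simple path $\pi$ in $G_X$ from row $0$ to a row $a$, let $q_\pi=\sqrt{\omega(\pi)}\,Z(G_X-\pi)/Q_X$. The trivial path has $q_\pi=1$. Set $p_r=1$ and
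\begin{equation}\label{e:p}
p_\pi=\sqrt{k/\lambda}\;q_\pi\quad(\text{$\pi$ nontrivial}),\qquad
p_{\pi j}=\sqrt{M_{aj}/\lambda}\;q_\pi\quad(j\in[k]).
\end{equation}
For $j\notin X$, give the terminal below $\pi j$ the value $\sqrt{s_j}\,p_{\pi j}$. Set all other entries to zero. Then $p$ vanishes on true cells and true terminals. It is a potential at every OR cell, and at the AND cells below $\pi j$ for $j\notin X$. For $j\in X-\pi$, expansion at $j$ gives
\[
\sum_b\sqrt{\frac{M_{bj}}k}\,p_{\pi jb}
=\sqrt{\frac{\omega(\pi j)}\lambda}\sum_{b\notin\pi}\frac{M_{bj}Z(G_X-\pi-j-b)}{Q_X}
=\sqrt{\frac{\omega(\pi j)}\lambda}\,\frac{Z(G_X-\pi)}{Q_X}=p_{\pi j}.
\]
So $p$ is a negative witness. Let $\rho_a$ be the sum of $q_\pi^2$ over the paths ending at $a$. Lemma~\ref{t:paths} gives $\rho_a=Z(G_X-a)/Q_X$. Hence
\begin{equation}\label{e:eminus}
s_je_j=\frac{s_j^2}\lambda\sum_aM_{aj}\rho_a=\frac{s_j^2P_{X+j}}{\lambda\,Q_X}\qquad(j\notin X),
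\end{equation}
and $e_j=0$ for $j\in X$. These terms sum to at most $\lambda$ by Eq.~\eqref{e:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adv}]
Take $t$ from Lemma~\ref{t:roots}, and identify inputs with subsets of $[k]$. Let $\Gamma_{X,X+j}=\Gamma_{X+j,X}=s_j$ for $j\notin X$, with all other entries zero. Then $\Gamma\circ\Delta_j$ is $s_j$ times the adjacency matrix of a matching, so it has norm $s_j$. Consider the vector with entries $\Lambda Q_X\prod_{j\in X}s_j$ at the sets $X$, entries $P_Y\prod_{j\in Y}s_j$ at the sets $Y$, and zeros elsewhere. By Eq.~\eqref{e:up} and Lemma~\ref{t:eigen}, it is an eigenvector of $\Gamma$ with eigenvalue $\Lambda$. Thus $\Lambda\le\ADV_s(T^k_m)\le\ADVpm_s(T^k_m)$.

Conversely, let $u_{z,j}$ be the witness for $z$ in $\cN(t,\Lambda)$, restricted to the terminals labeled $z_j$. For a false input $x$ and a true input $y$, only positions with $x_j=0$ and $y_j=1$ contribute to Eq.~\eqref{e:pairing}. So Eq.~\eqref{e:dual} holds, and Lemma~\ref{t:witness} gives $\ADVpm_s(T^k_m)\le\Lambda$.
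\end{proof}

The equality in Corollary~\ref{t:cor} follows by induction from Theorem~\ref{t:facts}(ii). The computation is described in Appendix~\ref{s:pre}.

\section{Evaluation of formulas of any shape}\label{s:formulas}

Optimal terminal energy is enough for the query bound. For the time bound we must also control the other wires. The following definition states what is needed from each gate.

\begin{definition}\label{t:gadget}
Let $g$ depend on all of its $k\ge2$ inputs. Let $s\in[1,\infty)^k$, $h\in[k]$ and $\lambda\ge\ADVpm_s(g)$. Consider a network computing $g$ in which one terminal, labeled by a literal of $z_h$, is marked. Its \emph{spine} consists of the wires from the root wire to the marked terminal, inclusive. For a witness, put
\[
d=\lambda-s_h,\qquad E=\sum_{j\ne h}s_je_j .
\]
The network is a \emph{$(\lambda,h)$-gadget} if every input has a witness with $s_he_h+E\le\lambda$ whose energy off the spine is at most $16(d+E)$.
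\end{definition}

The dual of a gadget is a gadget for $\neg g$. It is important that the bound $16(d+E)$ has no additive constant, because $d$ and $E$ can both be far below one when input $h$ dominates the gate. We give two lemmas that supply gadgets, and then prove the main theorem.

\begin{lemma}\label{t:thresholdgadget}
Let $2m\le k+1$ and let $(t,\lambda)$ be admissible. For any $h$, marking the terminal below the column wire $(0,h)$ makes $\cN(t,\lambda)$ a $(\lambda,h)$-gadget for $T^k_m$.
\end{lemma}

\begin{proof}
We use the witnesses of Lemma~\ref{t:witness}. They also show $\lambda\ge\ADVpm_s(T^k_m)$, as in the proof of Theorem~\ref{t:adv}.

For the positive witness, let $\mu=Q_{Y-h}/P_Y$ if $h\in Y$, and $\mu=0$ otherwise. By Eqs.~\eqref{e:f} and~\eqref{e:eplus}, $f_{(0,h)}=\sqrt\lambda\,\mu$ and $E=\lambda(1-\mu)$, and the column wires have total energy $\lambda$. The column wires other than $(0,h)$ therefore have energy $\lambda(1-\mu^2)\le2E$. The squared weights of each AND cell sum to at most $2$, so the inputs of the cells below these wires have energy at most $4E$.

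There remain the row wires $(0,h,b)$, with energy $\lambda\mu^2\sum_{b\ge1}M_{bh}/k$. This is at most $\lambda$, and so at most $2d$ if $s_h\le\lambda/2$. If $s_h>\lambda/2$, use $m-1\le\sum_{j\ne h}s_j^2$ and the second condition of Eq.~\eqref{e:admissible} to get
\[
\lambda\sum_{b\ge1}M_{bh}\le\frac\lambda{s_h^2}\sum_{b\ge1}\Big(1+\frac1{t_b}\Big)\le\frac{\lambda(\lambda^2-s_h^2)}{s_h^2}\le6d.
\]
The total is at most $6d+6E$.

For the negative witness, let $\rho=\sum_a\rho_a$. By Eq.~\eqref{e:p}, the row wires and the column wires each have energy at most $k\rho/\lambda$. At least $k-m\ge k/3$ columns lie outside $X\cup\{h\}$, and $s_j^2M_{aj}\ge1$. So Eq.~\eqref{e:eminus} gives $E\ge k\rho/(3\lambda)$, and the row and column wires together have energy at most $6E$.

The terminals for inputs $j\ne h$ have energy at most $E$. If $h\in X$, then $e_h=0$. Otherwise $e_h\le\lambda/s_h$, and the marked terminal has energy $s_h/\lambda$. The other terminals for input $h$ then have energy at most $(\lambda^2-s_h^2)/(\lambda s_h)\le2d$. The total is at most $2d+7E$.
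\end{proof}

For gates of bounded fan-in we use the canonical span program of~\cite{Rei09a}. It may read input $h$ many times. However, feasibility alone forces the witnesses to concentrate on one of those readings.

\begin{lemma}\label{t:smallgadget}
Let $g$, $s$ and $h$ be as in Definition~\ref{t:gadget}. Any solution of Eq.~\eqref{e:dual} with value at most $\lambda$ yields a $(\lambda,h)$-gadget that consists of one cell with $1+k2^{k+1}$ wires.
\end{lemma}

\begin{proof}
Choose $x^*$ and $y^*$ that differ only at $h$, with $g(x^*)=0$ and $g(y^*)=1$. We may take all vectors in $\R^{2^k}$, with $u_{y^*,h}$ on the first axis.

The cell has terminals $(j,b,i)$ for $j\in[k]$, $b\in\{0,1\}$ and $i\in[2^k]$, labeled by the literal ``$z_j=b$.'' Mark $(h,y^*_h,1)$. For $g(y)=1$, let $f^y$ equal $1$ on the output, $u_{y,j}$ on the terminals $(j,y_j,\cdot)$, and zero elsewhere. Let $K$ be the span of these vectors. For $g(x)=0$, let $p^x$ equal $1$ on the output, $u_{x,j}$ on $(j,1-x_j,\cdot)$, and zero elsewhere. Eq.~\eqref{e:dual} says that $p^x\in K^*$. These vectors are thus witnesses, with $e_j=\norm{u_{z,j}}^2$ on input $z$.

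Abbreviate $u_z=u_{z,h}$, and write $E_z$ for the value of $E$ on input $z$. Then $\norm{u_z}^2\le\lambda/s_h\le1+d$. Since $\langle u_{x^*},u_{y^*}\rangle=1$, we have $\norm{u_{x^*}}^2+\norm{u_{y^*}}^2\ge2$, and hence
\[
E_{x^*}+E_{y^*}\le2d .
\]
The terms with $j\ne h$ contribute at most $(E_x+E_y)/2$ in absolute value to Eq.~\eqref{e:dual}. So for $g(x)=0$ and $g(y)=1$,
\begin{align}
x_h\ne y_h&\ \Longrightarrow\ \norm{u_x-u_y}^2\le2d+E_x+E_y,\label{e:close}\\
x_h=y_h&\ \Longrightarrow\ E_x+E_y\ge2.\label{e:far}
\end{align}

Compare $z$ with the starred input on which $g$ takes the opposite value. If the two agree at $h$, then Eq.~\eqref{e:far} gives $1\le d+E_z/2$. Hence $e_h\le2d+E_z/2$.

If they differ at $h$, then the witness places $u_z$ on the terminals $(h,y^*_h,\cdot)$. Its energy on the unmarked ones is at most $\norm{u_z-u_{y^*}}^2$. When $g(z)=0$, this is at most $4d+E_z$ by Eq.~\eqref{e:close}. When $g(z)=1$, it is at most
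\[
2\norm{u_z-u_{x^*}}^2+2\norm{u_{x^*}-u_{y^*}}^2\le16d+2E_z .
\]
In every case, the terminals for $j\ne h$ add at most $E_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Begin by simplifying $\varphi$. Propagate constants, delete inputs that a gate ignores, and absorb one-bit gates as optional negations on the edges and the output. Expand parity gates into balanced trees of two-bit parity gates. Use De Morgan's laws to arrange $2m\le k+1$ at every threshold gate. The function is unchanged, and we may assume it is neither constant nor a literal. There are now fewer than $n$ gates. Each depends on all of its two or more inputs, and is either a threshold gate or has bounded fan-in.

\smallskip\noindent\emph{Composition.}
For a vertex $v$, let $\varphi_v$ be its subformula and $n_v$ the size of $\varphi_v$. Set $\lambda_v=1$ at the leaves. At a gate $g_v$ with children $c_1,\dots,c_k$, take $s_j=\lambda_{c_j}$, and let $c_h$ be a child of largest size. By Lemma~\ref{t:thresholdgadget} or~\ref{t:smallgadget}, choose a $(\lambda_v,h)$-gadget with
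\begin{equation}\label{e:round}
\ADVpm_s(g_v)\le\lambda_v\le(1+1/n)\,\ADVpm_s(g_v).
\end{equation}
Appendix~\ref{s:pre} does this in polynomial time. Note that $\lambda_v\ge\lambda_{c_j}$ for every $j$. By Theorem~\ref{t:facts}(ii),
\[
\lambda_v\le(1+1/n)^n\ADVpm(\varphi_v)\le3\ADVpm(\varphi_v)\le3n .
\]

Build a network $\cN_v$ for $\varphi_v$ by direct-sum composition. Below each terminal for input $j$ of the gadget, attach a copy of $\cN_{c_j}$ or of its dual, as the literal and any negation on the edge require. If $c_j$ is a leaf, just relabel the terminal. A gadget witness extends to $\cN_v$: below a terminal with entry $\alpha\ne0$, use $\alpha$ times the witness of the attached network, and below the other terminals use zero. By induction the terminal energy in $\cN_v$ is at most $\sum_je_j\lambda_{c_j}\le\lambda_v$.

Every wire of $\cN_v$ other than its root is a non-root wire of exactly one gadget copy. Call it a \emph{side wire} if it is off the spine of that copy.

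\begin{lemma}\label{t:side}
The energy of these witnesses on the side wires of $\cN_v$ is at most $32\lambda_v\Phi_v$, where $\Phi_v=\ln\lambda_v+\log_2n_v$.
\end{lemma}

\begin{proof}
We use induction, a leaf contributing zero. Write $\lambda=\lambda_v$. For $j\ne h$ we have $n_{c_j}\le n_v/2$, so $\Phi_{c_j}\le\Phi_v-1$. Also $\Phi_{c_h}\le\Phi_v-\ln(\lambda/s_h)\le\Phi_v-d/\lambda$. Using $E\le\lambda-s_he_h$ and $\Phi_v\ge1$,
\[
\sum_js_je_j\Phi_{c_j}\le s_he_h\Big(\Phi_v-\frac d\lambda\Big)+(\lambda-s_he_h)(\Phi_v-1)
=\lambda\Phi_v-\Big[s_he_h\frac d\lambda+(\lambda-s_he_h)\Big].
\]
The bracket is at least $E$. It is also at least $d$, because $d/\lambda\le1$. Hence it is at least $(d+E)/2$. The energy on side wires is therefore at most
\[
16(d+E)+32\sum_js_je_j\Phi_{c_j}\le32\lambda\Phi_v.\qedhere
\]
\end{proof}

\noindent\emph{Merging.}
In the network for $\varphi$, the spines join end to end into disjoint paths of cells. Each maximal such path starts below the root wire or a side wire, follows largest children in $\varphi$, and ends at a terminal. Merge every maximal path. (A different shortening of long paths, for AND-OR formulas, appears in~\cite{Rei09c}.) The wires that survive are the root, the side wires and the terminals. Finally, extend each terminal at even depth by a one-input OR cell of weight $1$.

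By Lemmas~\ref{t:merge} and~\ref{t:side}, Lemma~\ref{t:alg} now applies with
\[
W=O(\ADVpm(\varphi)),\qquad W'=O(\ADVpm(\varphi)\log n).
\]
This proves the query bound. It remains to implement $R_0$ and $R_1$ on this exponentially large network.

\smallskip\noindent\emph{Implementation.}
The cells fall into $O(n)$ \emph{types}, each with $O(n)$ wires. A merged cell is determined by its top gate and by whether that gate's gadget is dualized. Any other cell is a constant, or pads a literal, or is determined by a threshold gate $v$, a dualization bit and a row or column of $v$. All types have bounded width, by Lemma~\ref{t:merge}. The preprocessed string holds the table of Lemma~\ref{t:width} for each type, at precision $n^{-O(1)}$. It also lists what is attached to each input of each type.

A wire at depth $\ell$ is stored as the number $\ell$ and a stack of $\ell$ labels. The labels describe the path to the wire, and each consists of a cell type and an input number. We also keep an array with one bit for every pair $(v,u)$, where $u$ is a row or column of a threshold gate $v$. A label sets the bit $(v,u)$ if, before merging, its wire was an input of a cell in $v$'s gadget whose walk ends at $u$.

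A downward path enters a gadget of $v$ at most once, and stops when its walk repeats a vertex. So no bit is set twice, and the array is a function of the stack. The array records every vertex of the current walk before the last one, apart possibly from row $0$, to which walks never return. One bit of it therefore tells whether the last case of Definition~\ref{t:network} applies. It follows that the type of the cell below a wire, or the literal if the wire is a terminal, is determined by the top label, the parity of $\ell$ and one bit of the array.

To apply $R_b$, use a local index register, initially $0$. If $\ell>0$ and $\ell\not\equiv b\pmod2$, pop the top label, clear its bit and move its input number into the index register. Its type can be erased, since the remaining data determine it. This map is reversible, because a pop has occurred exactly when the index is nonzero. Every wire of a cell of parity $b$ is now represented by that cell's output wire and a local index, with index $0$ for the output. Compute the type, apply Lemma~\ref{t:width} to the index register, and undo the other steps. Wires belonging to no cell of parity $b$ are left alone.

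With QRAGs, all of this takes time $(\log n)^{O(1)}$. There are $O(n\log n)$ reflections, so inverse-polynomial precision keeps the total error below $1/3$. This proves part~(a).

For part~(b), a downward path meets $O(m)$ cells in a gadget for $T^k_m$, so the stack has $O(D)$ labels. Discard the array, and compute any needed bit of it by scanning the stack. Access the top of the stack by a scan as well. Each reflection then takes $D(\log n)^{O(1)}$ ordinary gates, lookups and qubits.
\end{proof}

\section{Open problems}

Can Theorem~\ref{t:main}(a) be obtained without QRAGs? Our network for $T^k_m$ remembers a path of up to $2m$ vertices. We do not know whether witness size within a factor $1+o(1)$ of optimal can be reached time-efficiently with poly-logarithmic memory.

We also do not know how to treat all symmetric gates. For some of them the general adversary bound exceeds the nonnegative-weight bound even at unit costs~\cite[App.~A]{Rei09a}, so Theorem~\ref{t:adv} cannot carry over as it stands. Non-boolean gates, raised in~\cite{Rei09b}, are likewise not covered here.

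\appendix

\section{Preprocessing in polynomial time}\label{s:pre}

We keep every $\lambda_v$ an integer multiple of $1/(10n)$. The costs at each gate are then rationals in $[1,3n]$ with $O(\log n)$ bits.

\paragraph{Threshold gates.}
Let $B=n^{O(1)}$ be an integer that is at least $n$ and at least $km\ln(1+9mn^2)$. The latter quantity bounds $F$ at the point $t_a=a$. By Eq.~\eqref{e:coercive}, the minimizer of $F$ satisfies $|\tau_a|\le B$ and $\tau_{a+1}-\tau_a\ge e^{-B/2}$. It is therefore interior to the rational polytope given by $|\tau_a|\le2B$ and $\tau_{a+1}-\tau_a\ge4^{-B}$. On this polytope, $F$ has gradient at most $2^{O(B)}$ and Hessian at least $2^{-O(B)}$ times the identity. The ellipsoid method~\cite{GLS88} thus finds rationals $\tilde t_a$ within a factor $e^{\pm\delta}$ of $t_a$, in time polynomial in $n$ and $\log(1/\delta)$.

Since $|\partial\ln M_{aj}/\partial\ln t_a|\le1$, replacing $t$ by $\tilde t$ changes every $P_Y$ and $Q_X$ by a factor within $e^{\pm m\delta}$. Hence $(\tilde t,\lambda)$ is admissible for every $\lambda\ge e^{m\delta}\Lambda$. No permanent has to be computed. Eq.~\eqref{e:Lambda} gives $\Lambda$ to within a factor $e^{\pm\delta}$, so with $\delta=1/(10n^2)$ we can choose $\lambda_v$ to satisfy Eq.~\eqref{e:round}. Taking $\delta=\epsilon/n^{O(1)}$, and rounding correspondingly finely, completes the proof of Corollary~\ref{t:cor}.

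\paragraph{Gates of bounded fan-in.}
Theorem~\ref{t:facts}(i) is a semi-definite program of constant size in the Gram matrices $H_j=(\langle u_{z,j},u_{z',j}\rangle)_{z,z'}$. Its optimal solutions have entries $O(n)$. The ellipsoid method gives rational positive definite matrices that are feasible and optimal up to an additive error $\delta$.

If the left side of Eq.~\eqref{e:dual} for a pair $(x,y)$ equals $1-\eta$, choose $j$ with $x_j\ne y_j$. Add $\eta$ to the entries $(x,y)$ and $(y,x)$ of $H_j$, and add $|\eta|$ to the entries $(x,x)$ and $(y,y)$. This repairs that constraint, affects no other, and preserves positivity. The repairs together raise the value by $O(n\delta)$, so an inverse-polynomial $\delta$ suffices for Eq.~\eqref{e:round}.

Finally, factor each $H_j$ as $L\Sigma L^T$, with $L$ rational and lower triangular, $\Sigma$ rational and diagonal, and $y^*$ ordered first. The rows of $L\Sigma^{1/2}$ are vectors of the form required in Lemma~\ref{t:smallgadget}.

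\paragraph{Tables for the reflections.}
Each flow space above is obtained from a rational subspace by scaling the coordinates by square roots of positive rationals. Duality preserves this property. A flow space is unchanged if all of its scale factors are multiplied by one number, so along a path of cells we can make the factors agree on the joining wires. A merged flow space is then a scaled projection of the solution space of a rational linear system of size $O(n)$. It has the same form, with polynomially many bits.

In the unscaled coordinates, the inner product is diagonal and rational. All the subspaces in the proof of Lemma~\ref{t:width}, and orthogonal bases for them, can therefore be found exactly by rational linear algebra. Approximation is needed only to normalize these bases and to tabulate the resulting blocks to $O(\log n)$ bits. There are $O(n)$ cell types, so the whole string is computed in polynomial time.

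\end{document}
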